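\documentclass[12pt,oneside]{article}
\usepackage[scale=0.72]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}

\title{Polyhedra with Prescribed Shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Projecting a subset of $\R^d$ orthogonally along a vector gives one of its shadows. We show that if $d\ge 2k+2\ge 4$, then every connected $k$-dimensional polyhedron has a piecewise linear embedding in $\R^d$ whose shadows, in any given finite set of directions in general position, have prescribed homotopy types. The only restriction is that these be types of connected polyhedra of dimension at most $k$. It follows that in every dimension $d\geq 2$ there is a simple closed polygon whose $d$ coordinate shadows are all trees. For $d=3$ this is Rickard's solution of a problem of Lenstra. We also construct, for all $d\ge k+2$, a $k$-sphere in $\R^d$ whose coordinate shadows are all contractible and a $k$-ball in $\R^d$ whose coordinate shadows are all $k$-spheres. This settles two of the three open questions of Dobbins, Kim, Montejano and Rold\'an-Pensado.
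\end{abstract}

\section{Introduction}

For $A\subset\R^d$ and a nonzero vector $v$, the shadow of $A$ in direction $v$ is the orthogonal projection of $A$ to $v^\perp$. The shadows in the directions of the standard basis are the coordinate shadows. Suppose that $A$ is a connected polyhedron of dimension $k$. Each shadow of $A$ is then a connected polyhedron of dimension at most $k$. We prove that, once $d$ is large enough for such a shadow to be put in general position, nothing more can be said about the homotopy types of finitely many shadows, even if $A$ is known up to homeomorphism.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $d\ge 2k+2$. Let $v_1,\dots,v_n\in\R^d$ be vectors such that any $2k+2$ or fewer of them are linearly independent. Let $X$ be a connected polyhedron of dimension $k$, and let $Y_1,\dots,Y_n$ be connected polyhedra of dimension at most $k$. Then $X$ has a piecewise linear embedding in $\R^d$ whose shadow in direction $v_i$ is homotopy equivalent to $Y_i$ for every $i$.
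\end{theorem}

The number $n$ of directions is arbitrary. For example, given any finite set of directions in general position in $\R^4$, there is a simple closed polygon that casts a tree in every one of them.

Dobbins, Kim, Montejano and Rold\'an-Pensado \cite{DKMR} asked what the topology of the shadows of an embedded space reveals about the space. Theorem~\ref{thm:main} answers this for connected polyhedra and the homotopy types of their shadows, in the range $d\ge 2k+2$. They also posed three specific questions \cite[Section 5.1]{DKMR}. The first asks how many coordinate shadows of a $k$-sphere in $\R^d$ can be contractible. The third asks how many coordinate shadows of a $k$-ball in $\R^d$ can be $k$-spheres. We answer both for all $k$ and $d$.

\begin{theorem}\label{thm:sphere}
For all $k\ge1$ and $d\ge k+1$, there is a piecewise linear $k$-sphere in $\R^d$ whose $d$ coordinate shadows are all contractible. In particular, for every $d\ge2$ there is a simple closed polygon in $\R^d$ whose $d$ coordinate shadows are all trees.
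\end{theorem}

\begin{theorem}\label{thm:ball}
For all $k\ge1$ and $d\ge k+2$, there is a piecewise linear $k$-ball in $\R^d$ whose $d$ coordinate shadows are all piecewise linear $k$-spheres.
\end{theorem}

Both ranges are best possible, since a $k$-sphere does not embed in $\R^k$.

\subsection{Background}

Lenstra asked for a simple closed curve in $\R^3$ whose three coordinate shadows are trees, and Rickard found a polygon with this property; see \cite{Win}. Goucher later found a knotted one \cite{Gou}. Bose, De Carufel, Dobbins, Kim and Viglietta \cite{BDDKV} suspended Rickard's curve to obtain the case $d=k+2$ of Theorem~\ref{thm:sphere}. They also proved the case $(k,d)=(1,3)$ of Theorem~\ref{thm:ball}. These are the cases recorded as known in \cite{DKMR}. We know of no earlier polygon with tree shadows in four linearly independent directions.

There are also obstructions. The three coordinate shadows of a simple closed curve in $\R^3$ cannot all be paths \cite{BDDKV}, and in $\R^d$ at most two of them can be paths \cite{DKMR}. Theorem~\ref{thm:sphere} shows that no bound survives when paths are replaced by trees. Earlier, Solomon \cite{Sol} proved that a Lipschitz $(d-2)$-sphere lying on a positively curved $C^2$ convex hypersurface in $\R^d$ cannot project to zero, as a current, in $d$ independent directions. He also observed that repeatedly doubling a manifold by translation gives a disconnected manifold that projects to zero in any number of directions \cite[Example 2.1]{Sol}. We use the same doubling. Doubling leaves a whole copy of the manifold visible in the new shadow, and our main task is to repair this.

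A continuous embedding can have shadows of higher dimension than the space itself, as Borsuk's arc shows \cite{Bor}. Such a shadow might be contractible just because it fills a region. Piecewise linear embeddings exclude this behavior.

\subsection{Organization and structure of proof}

In Section~\ref{sec:extra} we show that extra coordinates can be removed without changing the shadows. We may therefore work in $\R^n\times N$, where $N$ is any polyhedron, and project only along the $n$ coordinates of the first factor. In Section~\ref{sec:intuition} we construct spheres with contractible shadows in this setting, by induction on $n$. This special case contains the main idea. In Section~\ref{sec:general} we use these spheres as building blocks to prove Theorem~\ref{thm:main}. Section~\ref{sec:small} treats small codimension and proves Theorems~\ref{thm:sphere} and~\ref{thm:ball}. The proof of Theorem~\ref{thm:ball} is independent of the rest.

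\subsection{Notation and Terminology}

A polyhedron is a nonempty compact space with a finite triangulation. Balls, spheres, embeddings and homeomorphisms are piecewise linear (PL); see \cite{RS}. For a ball $D$ we write $D^\circ=D\setminus\partial D$. Gluing two polyhedra along homeomorphic subpolyhedra gives a polyhedron. The symbol $\simeq$ denotes homotopy equivalence, and $e_1,e_2,\dots$ are the standard basis vectors.

Let $N$ be a polyhedron, which we call the \emph{base}, and let $P\subset\R^n\times N$. We write points as $(x,z)$. The \emph{fiber} of $P$ over $z$ is $\{x:(x,z)\in P\}$. For $1\le i\le n$, the map $\pi_i$ replaces $x_i$ by $0$, and $\pi_i(P)$ is the \emph{$i$-th shadow} of $P$. We use the same symbol $\pi_i$ on Euclidean spaces.

A \emph{box} is a set $\Box=\prod_{j=1}^n\{p_j,q_j\}\subset\R^n$ with $p_j\ne q_j$ for all $j$. We say that $P$ has a \emph{window} over a ball $\sigma\subset N$ if $P\cap(\R^n\times\sigma)=\Box\times\sigma$ for some box $\Box$. An affine change in each of the $n$ coordinates turns $\Box$ into any other box, and preserves $P$ and its shadows up to homeomorphism.

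\section{Removing the extra coordinates}\label{sec:extra}

\begin{lemma}\label{lem:transfer}
Let $k$, $d$ and $v_1,\dots,v_n$ be as in Theorem~\ref{thm:main}, and let $P\subset\R^n\times N$ be a polyhedron of dimension at most $k$. Then $P$ has an embedding in $\R^d$ whose shadow in direction $v_i$ is homeomorphic to $\pi_i(P)$ for every $i\le n$.
\end{lemma}

\begin{proof}
Embed $N$ in a Euclidean space, so that $P\subset\R^M$ for some $M\geq n$. Since $d\ge2k+2$, we can add vectors $v_{n+1},\dots,v_M$ so that any $2k+2$ or fewer of $v_1,\dots,v_M$ are still independent. Let $p_i$ be the orthogonal projection to $v_i^\perp$. For $\lambda\in\R^M$ define
\[
\Lambda_\lambda:\R^M\to\R^d,\qquad \Lambda_\lambda(x)=\sum_{j=1}^M\lambda_jx_jv_j .
\]

Fix $i\le n$ and two simplices $\tau,\tau'$ of a triangulation of $P$. Let $V$ be the span of the vectors $\pi_i(x-x')$ with $x\in\tau$ and $x'\in\tau'$. Then $\dim V\le2k+1$. Choose a set $J$ of $\dim V$ indices, not containing $i$, such that the coordinates in $J$ separate the points of $V$. The vectors $p_i(v_j)$ with $j\in J$ are independent. Hence $p_i\Lambda_\lambda$ is injective on $V$ when $\lambda$ is the indicator vector of $J$. Failure of injectivity is a polynomial condition on $\lambda$, so it occurs only on a proper algebraic subset of $\R^M$.

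Choose $\lambda$ outside these finitely many subsets, with $\lambda_1\ne0$, and put $\Lambda=\Lambda_\lambda$. Then $p_i\Lambda$ is injective on $\pi_i(P)$. Since $p_i\Lambda=p_i\Lambda\pi_i$, it maps $\pi_i(P)$ onto the shadow $p_i(\Lambda P)$. Finally, if $x,x'\in P$ and $\Lambda x=\Lambda x'$, then $\pi_1x=\pi_1x'$. Thus $x-x'$ is a multiple of $e_1$, and it is zero because $\lambda_1v_1\neq0$.
\end{proof}

\section{Intuition}\label{sec:intuition}

\subsection{Gluing}

We use two standard facts.

\begin{itemize}
\item[(G1)] Collapsing a contractible subpolyhedron to a point is a homotopy equivalence. If $Q$ and $P\cap Q$ are contractible polyhedra, then $P\cup Q\simeq P$ \cite[Chapter 0]{Hat}.
\item[(G2)] If $D$ is an $m$-ball in an $m$-sphere $S$, then $S\setminus D^\circ$ is an $m$-ball with boundary $\partial D$. This is Newman's theorem \cite[Chapter 3]{RS}. A homeomorphism between the boundaries of two balls extends to the balls. So if $P\cap S=D$ and $D^\circ$ is open in $P$, then $(P\cup S)\setminus D^\circ$ is homeomorphic to $P$.
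\end{itemize}

Say that finitely many polyhedra are \emph{glued along a tree} if any two are disjoint or meet in an $m$-ball, these balls are pairwise disjoint, and the intersection graph is a tree. If the polyhedra are contractible, then so is their union, by (G1). If they are $m$-spheres, then deleting the interiors of the balls from their union leaves an $m$-sphere, by (G2). We call this sphere their \emph{sum}.

\subsection{A Special Case}

Suppose we have a sphere with $n-1$ contractible shadows. Take two parallel copies, separated in a new direction. Each of the old shadows now consists of two contractible pieces, but the new shadow is a sphere. We make two such pairs, one doubled in direction $e_1$ and one in direction $e_2$, and form a sum of all four spheres. The gluing is arranged so that each pair punctures the bad shadow of the other. There are two punctures, and two separate gluings between the same two spheres would create a cycle in the remaining shadows. We avoid this by placing both punctures in one ball, along the whole of which those two spheres are glued.

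\begin{theorem}[A special case]\label{thm:model}
For all $m,n\ge1$ there are a base $N$ and an $m$-sphere in $\R^n\times N$ that has $n$ contractible shadows and a window over an $m$-ball.
\end{theorem}

\begin{proof}
We use induction on $n$. For $n=1$, take $N=[0,1]^m$ and the boundary of $[0,1]\times N$. Its shadow is $\{0\}\times N$, and it has a window over any $m$-ball in $N^\circ$.

Let $n\ge2$, and let $C\subset\R^{n-1}\times N$ be a sphere as in the statement, with window $\{0,1\}^{n-1}\times\sigma$. Choose disjoint $m$-balls $\omega,\sigma'\subset\sigma$ and disjoint $m$-balls $\alpha,\beta\subset\omega^\circ$. Glue a second copy $N'$ of $N$ to $N$ along $\omega$, by the identity. The new base is $N\cup N'$. Put
\begin{align*}
A&=\{(x,z)\in\R^n\times N: x_1\in\{0,1\},\ (x_2,x_3,\dots,x_n,z)\in C\},\\
\tilde B&=\{(x,z)\in\R^n\times N': x_2\in\{0,1\},\ (x_1,x_3,\dots,x_n,z)\in C\}.
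\end{align*}

We now stretch $\tilde B$. Choose PL functions $u_1,u_2:N'\to[0,1]$ with zero sets exactly $\alpha$ and $\beta$, respectively, and let $u_j\equiv1$ for $j\ge3$. Let $\Phi$ be the map of $\R^n\times N'$ that fixes $z$ and replaces each $x_j$ by
\[
x_j+\min\{\max\{x_j,0\},\,u_j(z)\}.
\]
For fixed $z$ this is an increasing bijection of $\R$ that sends $0$ to $0$ and $1$ to $1+u_j(z)$. So $\Phi$ is a homeomorphism commuting with every $\pi_i$. Put $B=\Phi(\tilde B)$.

The set $A$ consists of two disjoint spheres: $A_0$, on which $x_1=0$, and $A_1$. Likewise $B$ consists of $B_0$, on which $x_2=0$, and $B_1$. By the induction hypothesis:
\begin{itemize}
\item for $i\ne1$, the sets $\pi_i(A_0),\pi_i(A_1)$ are disjoint and contractible, while $\pi_1(A)=A_0$;
\item for $i\ne2$, the sets $\pi_i(B_0),\pi_i(B_1)$ are disjoint and contractible, while $\pi_2(B)=B_0$.
\end{itemize}

The sets $A$ and $B$, and also their shadows, can meet only over $\omega$. Over $z\in\omega$ the fibers of $A$ and $B$ are the boxes $\{0,1\}^n$ and $\prod_j\{0,1+u_j(z)\}$. Their $j$-th factors coincide if $u_j(z)=0$, and otherwise share only $0$. Hence
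\begin{equation}\label{eq:meet}
\pi_i(A)\cap\pi_i(B)=\pi_i(A\cap B)\quad\text{for all }i,
\end{equation}
and $A\cap B$ is the union of the three disjoint $m$-balls
\begin{gather*}
W=\{0\}\times\omega=A_0\cap B_0,\\
W_1=\{e_1\}\times\alpha=A_1\cap B_0,\qquad
W_2=\{e_2\}\times\beta=A_0\cap B_1 .
\end{gather*}
Thus the four spheres are glued along the path $A_1,B_0,A_0,B_1$. Their sum
\[
S=(A\cup B)\setminus(W^\circ\cup W_1^\circ\cup W_2^\circ)
\]
is an $m$-sphere. It has a window over $\sigma'\subset N$, since $B$ has no points over $\sigma'$.

Next we find the shadows of $S$. Put $H_1=\{0\}\times\alpha^\circ$, $H_2=\{0\}\times\beta^\circ$, and $H_i=\emptyset$ for $i\ge3$. We claim that
\begin{equation}\label{eq:puncture}
\pi_i(S)=\pi_i(A\cup B)\setminus H_i .
\end{equation}
Let $(x,z)$ be a deleted point, so $x\in\{0,e_1,e_2\}$ and $z\in\omega$. If $x=e_i$, then its $i$-th shadow lies in $H_i$. Otherwise $(x+e_i,z)$ is a point of $A$ with the same $i$-th shadow, and this point is deleted only if that shadow lies in $H_i$. So no point outside $H_i$ is lost. Conversely, if $(0,z)\in H_i$, then $u_i(z)=0$. The only points of $A\cup B$ that project to $(0,z)$ are then $(0,z)$ and $(e_i,z)$, and both are deleted. This proves \eqref{eq:puncture}.

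For $i\ge3$, equations \eqref{eq:meet} and \eqref{eq:puncture} show that $\pi_i(S)$ is a union of four contractible polyhedra glued along a path. It is therefore contractible.

For $i=1$, put $T=\pi_1(B_0)$ and $T'=\pi_1(B_1)$. These are disjoint and contractible. By \eqref{eq:meet}, $A_0\cap T=W$ and $A_0\cap T'=W_2$. By \eqref{eq:puncture},
\[
\pi_1(S)=K\cup T',\qquad\text{where } K=(A_0\cup T)\setminus H_1=\pi_1(S)\cap(A_0\cup T).
\]
The polyhedron $K$ contains $A_0\setminus H_1$, which is a ball by (G2). Both $K/(A_0\setminus H_1)$ and $T/W$ are the one-point compactification of $T\setminus W$. By (G1), $K\simeq T/W\simeq T$, so $K$ is contractible. Since $K\cap T'=W_2$ is a ball, $\pi_1(S)$ is contractible.

The case $i=2$ is the same, with the sphere $B_0$ in place of $A_0$, with $T=\pi_2(A_0)$ and $T'=\pi_2(A_1)$, and with $H_2,W_1$ in place of $H_1,W_2$.
\end{proof}

For $m=1$, Theorem~\ref{thm:model} and Lemma~\ref{lem:transfer} already give a closed polygon with $d$ tree shadows in $\R^d$ for every $d\ge4$.

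\section{The General Case of Theorem~\ref{thm:main}}\label{sec:general}

\subsection{Spheres over a common base}

Windows let us place many spheres over one base and control exactly where they meet.

\begin{lemma}\label{lem:place}
Let $Q_1,\dots,Q_r$ be subpolyhedra of a polyhedron $Z$, and let $\Box_1,\dots,\Box_r$ be boxes in $\R^n$. Suppose $Q_l$ embeds in an $m_l$-ball, where $m_l\ge1$. Then there are a base $N\supset Z$ and $m_l$-spheres $S_l\subset\R^n\times N$ with the following properties.
\begin{itemize}
\item[(a)] Every shadow of $S_l$ is contractible, and $S_l\cap(\R^n\times Z)=\Box_l\times Q_l$.
\item[(b)] For $l\ne l'$ and every $i$,
\begin{align*}
S_l\cap S_{l'}&=(\Box_l\cap\Box_{l'})\times(Q_l\cap Q_{l'}),\\
\pi_i(S_l)\cap\pi_i(S_{l'})&=(\pi_i\Box_l\cap\pi_i\Box_{l'})\times(Q_l\cap Q_{l'}).
\end{align*}
\item[(c)] Each $S_l$ has a window over an $m_l$-ball in $N\setminus Z$, over which the other spheres have no points.
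\item[(d)] Suppose that the $Q_l$ are contractible and cover $Z$. Fix $i$, and suppose that $0\in\pi_i\Box_l$ for all $l$, and that $\pi_i\Box_l\cap\pi_i\Box_{l'}=\{0\}$ whenever $l\ne l'$ and $Q_l$ meets $Q_{l'}$. Then $\bigcup_l\pi_i(S_l)\simeq Z$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $l$, take an $m_l$-sphere $S_l\subset\R^n\times N_l$ from Theorem~\ref{thm:model}, and change coordinates so that its window has box $\Box_l$. Choose two disjoint $m_l$-balls in the ball under the window. Embed $Q_l$ in the first one, and glue $N_l$ to $Z$ along $Q_l$. Let $N$ be the result of all these gluings. Then (a) holds, and (b) holds because $N_l\cap N_{l'}=Q_l\cap Q_{l'}$. The second ball gives (c).

Under the hypotheses of (d), the union contains $\{0\}\times Z$. Start with this set and add the shadows $\pi_i(S_l)$ one at a time. By (a) and (b), each is contractible and meets what precedes it in the contractible set $\{0\}\times Q_l$. Now apply (G1).
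\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We first embed $X$ with contractible shadows. We then build spheres with one prescribed shadow, and add them to $X$.

\begin{claim}\label{clm:X}
For some base $N$ there is a copy $P\subset\R^n\times N$ of $X$ with all $n$ shadows contractible. It has a window $\Box\times\sigma$, where $\sigma$ is a $k$-ball and $\Box\times\sigma$ lies in an open subset of $P$ that is a $k$-manifold without boundary.
\end{claim}

\begin{proof}
Triangulate $X$, and let $\tau_1,\dots,\tau_r$ be the maximal simplices. They have positive dimension, since $X$ is connected and $k\ge1$. Let $Z$ be the cone over $\bigcup_l\partial\tau_l$, and let $Q_l\subset Z$ be the cone over $\partial\tau_l$. Then $Q_l$ is a ball of dimension $m_l=\dim\tau_l$ with boundary $\partial\tau_l$, and these balls cover $Z$.

Apply Lemma~\ref{lem:place} with $\Box_l=\{0,l\}^n$, and put
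\[
E_l=S_l\setminus(\{0\}\times Q_l^\circ),\qquad P=E_1\cup\dots\cup E_r .
\]
By (G2), $E_l$ is an $m_l$-ball with boundary $\{0\}\times\partial\tau_l$. By Lemma~\ref{lem:place}(b), for $l\ne l'$,
\[
E_l\cap E_{l'}=\{0\}\times(\partial\tau_l\cap\partial\tau_{l'})=\{0\}\times(\tau_l\cap\tau_{l'}).
\]
Extend each map $z\mapsto(0,z)$ on $\partial\tau_l$ to a homeomorphism $\tau_l\to E_l$. Together these give a homeomorphism $X\to P$.

A deleted point $(0,z)$ of $S_l$ has the same $i$-th shadow as $(le_i,z)\in E_l$. Hence $\pi_i(P)=\bigcup_l\pi_i(S_l)$. By Lemma~\ref{lem:place}(d) this is homotopy equivalent to the cone $Z$, so it is contractible. Finally, choose $l$ with $m_l=k$. The window given by Lemma~\ref{lem:place}(c) lies in $E_l^\circ$, which is open in $P$.
\end{proof}

\begin{claim}\label{clm:Y}
For each $a\in\{1,\dots,n\}$ there are a base $N$ and a $k$-sphere $\Sigma_a\subset\R^n\times N$ such that $\pi_a(\Sigma_a)\simeq Y_a$, all other shadows of $\Sigma_a$ are contractible, and $\Sigma_a$ has a window over a $k$-ball.
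\end{claim}

\begin{proof}
If $Y_a$ is a point, replace it by a segment. Triangulate $Y_a$, with maximal simplices $\tau_1,\dots,\tau_r$. At every vertex $v$ attach a new $k$-simplex $\Delta_v$ by one of its vertices. The resulting polyhedron $Z$ is homotopy equivalent to $Y_a$. It is covered by the contractible sets
\[
Q_l=\tau_l\cup\bigcup_{v\in\tau_l}\Delta_v ,
\]
where $v$ runs over the vertices of $\tau_l$. Each $Q_l$ embeds in $\R^k$: realize $\tau_l$ as a simplex there, and put a small $k$-simplex at each vertex $v$, beyond a supporting hyperplane that meets $\tau_l$ only at $v$.

Join $l$ and $l'$ when $\tau_l$ and $\tau_{l'}$ share a vertex. This graph is connected; choose a spanning tree. For every edge $f=\{l,l'\}$ of the tree, choose a common vertex $v$ of $\tau_l$ and $\tau_{l'}$ and a $k$-ball $Q_f\subset\Delta_v$. Choose these balls pairwise disjoint. Define
\[
\Box_l=le_a+\{0,\tfrac1{l+1}\}^n ,
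\]
and let $\Box_f$ be the box whose $a$-th factor is $\{l,l'\}$ and whose other factors are $\{0,1\}$. Apply Lemma~\ref{lem:place} to all the $Q_l$ and $Q_f$ at once, obtaining $k$-spheres $S_l$ and $S_f$.

The $S_l$ are pairwise disjoint, since the $a$-th factors of their boxes are disjoint. The $S_f$ are pairwise disjoint, since the $Q_f$ are. Moreover $S_l\cap S_f=\{le_a\}\times Q_f$ if $l\in f$, and $S_l\cap S_f=\emptyset$ otherwise. So the spheres are glued along a tree, namely the subdivided spanning tree. Let $\Sigma_a$ be their sum. It has a window by Lemma~\ref{lem:place}(c).

A deleted point $(le_a,z)$ has the same $i$-th shadow as $(le_a+\frac1{l+1}e_i,z)\in S_l$, which is not deleted. So $\pi_i(\Sigma_a)$ is the union of the $i$-th shadows of all the spheres. For $i\ne a$ these shadows meet in the same pattern as the spheres, so their union is contractible. For $i=a$ the hypotheses of Lemma~\ref{lem:place}(d) hold, and the union is homotopy equivalent to $Z\simeq Y_a$.
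\end{proof}

Now change coordinates so that the window of $P$ is $\{0,1\}^n\times\sigma$ and the window of each $\Sigma_a$ is $\{0,2\}^n\times\sigma_a$. Choose pairwise disjoint $k$-balls $D_1,\dots,D_n\subset\sigma$. Glue the base of $\Sigma_a$ to the base of $P$ by a homeomorphism $\sigma_a\to D_a$. The spheres $\Sigma_a$ are then pairwise disjoint, as are their $i$-th shadows, and
\[
P\cap\Sigma_a=\pi_i(P)\cap\pi_i(\Sigma_a)=\{0\}\times D_a\quad\text{for all }i.
\]
By (G2), the polyhedron
\[
P^*=\Big(P\cup\bigcup_a\Sigma_a\Big)\setminus\bigcup_a\big(\{0\}\times D_a^\circ\big)
\]
is homeomorphic to $X$. A deleted point $(0,z)$ has the same $i$-th shadow as $(e_i,z)\in P^*$. So $\pi_i(P^*)$ is obtained from $\pi_i(\Sigma_i)$ by attaching first $\pi_i(P)$ and then the sets $\pi_i(\Sigma_a)$ with $a\ne i$. Each of these is contractible and is attached along a ball. By (G1), $\pi_i(P^*)\simeq Y_i$. Applying Lemma~\ref{lem:transfer} to $P^*$ proves Theorem~\ref{thm:main}. \qed

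\section{Spheres and Balls in Small Codimension}\label{sec:small}

\subsection{Proof of Theorem~\ref{thm:sphere}}

Let $k=1$. For $d=2$ take the boundary of a square. For $d=3$ take Rickard's curve, a simple closed polygon whose three coordinate shadows are trees \cite{Win,BDDKV}. For $d\ge4$ apply Theorem~\ref{thm:main} with $X$ a circle, $v_i=e_i$, and every $Y_i$ a point. The shadows are contractible polyhedra of dimension at most one, that is, trees.

To pass from $(k,d)$ to $(k+1,d+1)$ we suspend, as in \cite{BDDKV}. Given a $k$-sphere $S\subset\R^d$ with contractible coordinate shadows, the set
\[
\{((1-|t|)x,\,t):x\in S,\ -1\le t\le1\}\subset\R^{d+1}
\]
is a $(k+1)$-sphere. For $i\le d$ its $i$-th shadow is the suspension of $\pi_i(S)$, and its last shadow is star-shaped. All of them are contractible. Every pair $(k,d)$ with $d\ge k+1$ is reached in this way from $(1,d-k+1)$. \qed

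\subsection{Proof of Theorem~\ref{thm:ball}}

We construct a path whose two ends overlap in every shadow, by a different amount in each. We also make its topology visible in a fixed three-dimensional quotient of $\R^d$. This leaves $d-3$ dimensions in which to form a join.

\begin{claim}\label{clm:path}
For $d\ge3$ there are a simple polygonal path $\gamma\subset\R^d$, a linear surjection $L:\R^d\to\R^3$, and linear maps $L_1,\dots,L_d:\R^d\to\R^2$ with the following properties. The map $L$ is injective on $\gamma$. For every $i$ we have $L(e_i)\ne0$, the map $L_i$ vanishes on $e_i$ and on $\ker L$, the shadow $\pi_i(\gamma)$ is a simple closed polygon, and $L_i$ is injective on $\pi_i(\gamma)$.
\end{claim}

\begin{proof}
Put $\delta_i=3^{i-1}-1$, so that $\delta_1=0$ and $\delta_{i+1}>2\delta_i$. Define
\[
f(x)=-\sum_j\delta_jx_j,\qquad g(x)=\sum_jx_j .
\]
Choose $q\ne0$ with $f(q)=g(q)=0$, and a linear function $h$ with $h(q)=1$. Put
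\[
L=(f,g,h),\qquad L_i=(f+\delta_ig,\ h-h(e_i)g).
\]
Then $L$ is surjective, $L(e_i)\neq0$, and $L_i$ vanishes on $e_i$ and on $\ker L$. In particular $L_i=L_i\pi_i$.

We define paths $F_i$ from $0$ to $e_1-e_i$. Let $F_1=\{0\}$. The path $F_{i+1}$ follows $F_i$, then the segment from $e_1-e_i$ to $e_i-e_{i+1}$, and then the translate $F_i+e_i-e_{i+1}$. Along the new segment, $f$ goes from $\delta_i$ to $\delta_{i+1}-\delta_i>\delta_i$. By induction, $f$ increases strictly from $0$ to $\delta_i$ along $F_i$, and $g=0$ on $F_i$.

Put $F=F_d$ and $G=F_d+e_d$. For every $i$, the path $F$ begins with $F_i$. Since $F_{i+1}+e_{i+1}$ ends with $F_i+e_i$, the path $G$ ends with $F_i+e_i$. For a large number $R$, join the end of $F$ to the start of $G$ by the \emph{bridge} with consecutive vertices
\[
e_1-e_d,\qquad e_1-e_d+Rq,\qquad e_d+Rq,\qquad e_d .
\]
Let $\gamma$ be $F$, followed by the bridge, followed by $G$. On $F$ and the first edge of the bridge, $g=0$ and $(f,h)$ is injective. On the last edge and $G$, we have $g=1$ and $(f,h)$ is injective. On the middle edge, $g$ increases from $0$ to $1$. So $\gamma$ is simple and $L$ is injective on it.

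Fix $i$. The first coordinate of $L_i$ increases from $0$ to $\delta_d$ along $F$, and from $\delta_i-\delta_d$ to $\delta_i$ along $G$. The parts of $F$ and $G$ over the common interval $[0,\delta_i]$ are $F_i$ and $F_i+e_i$, which have the same $i$-th shadow. Hence $L_i$ maps $\pi_i(F\cup G)$ bijectively to the graph of a PL function on $[\delta_i-\delta_d,\delta_d]$. The ends of this graph are $L_i(e_d)$ and $L_i(e_1-e_d)$.

Since $L_i(q)=(0,1)$, the image of the bridge consists of two vertical segments of height $R$ standing on these ends, and the segment joining their tops. For large $R$ this image meets the graph only at its ends. Thus $L_i$ maps $\pi_i(\gamma)$ bijectively to a simple closed polygon.
\end{proof}

\begin{claim}\label{clm:join}
Let $\Gamma\subset\R^d$ be a polyhedron, and let $\ell$ be a linear map that is injective on $\Gamma$. Let $\Delta\subset\ker\ell$ be a simplex of positive dimension with $0\in\Delta^\circ$. For all large $\rho$, the union of the segments from $\rho\,\partial\Delta$ to $\Gamma$ is homeomorphic to the join $\partial\Delta*\Gamma$.
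\end{claim}

\begin{proof}
On the span of $\Delta$, let $\nu(u)=\min\{s\ge0:u\in s\Delta\}$. This is a Lipschitz function. Put $t(u)=1-\nu(u)/\rho$ for $u\in\rho\Delta$. The natural map from $\partial\Delta*\Gamma$ onto the union of the segments is linear on the simplices of the join, and the points of the union are $u+t(u)x$ with $u\in\rho\Delta$ and $x\in\Gamma$. To show that this map is injective, we show that such a point determines $u$, and also determines $x$ unless $t(u)=0$.

Suppose $u+tx=u'+t'x'$, where $t=t(u)$ and $t'=t(u')$. Applying $\ell$ gives $t\,\ell(x-x')=(t'-t)\,\ell(x')$. The inverse of $\ell|_\Gamma$ is a PL map on a compact polyhedron, so it is Lipschitz. Hence $t\|x-x'\|\le c_1|t-t'|$, and
\[
\|u-u'\|\le t\|x-x'\|+|t-t'|\,\|x'\|\le c_2|t-t'|\le\frac{c_3}{\rho}\|u-u'\| ,
\]
with constants independent of $\rho$. If $\rho>c_3$, then $u=u'$. It follows that $t=t'$ and $tx=tx'$.
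\end{proof}

For $k=1$, Theorem~\ref{thm:ball} is contained in Claim~\ref{clm:path}. Let $k\ge2$. Since $\dim\ker L=d-3\ge k-1$, there is a $(k-1)$-simplex $\Delta\subset\ker L$ with $0\in\Delta^\circ$. Let $D$ be the union of the segments from $\rho\,\partial\Delta$ to $\gamma$, for large $\rho$. By Claim~\ref{clm:join} with $\ell=L$, the set $D$ is the join of a $(k-2)$-sphere and a path. It is therefore a $k$-ball.

Since $e_i\notin\ker L$, the set $\pi_i(\Delta)$ is again a $(k-1)$-simplex with $0$ in its interior, and it lies in $\ker L_i$. The shadow $\pi_i(D)$ is the union of the segments from $\rho\,\partial\pi_i(\Delta)$ to $\pi_i(\gamma)$. By Claim~\ref{clm:join} with $\ell=L_i$, it is the join of a $(k-2)$-sphere and a circle. It is therefore a $k$-sphere. This proves Theorem~\ref{thm:ball}. \qed

\section{Conclusion}

\subsection{Open Questions}

\begin{enumerate}
\item Given finitely many directions in general position in $\R^3$, is there a simple closed polygon that casts a tree in each of them? Theorem~\ref{thm:main} gives one in $\R^d$ for every $d\ge4$.
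\item Is every connected polyhedron in $\R^d$ isotopic to a polyhedron whose coordinate shadows are all contractible?
\item How many coordinate shadows of a topologically embedded $k$-sphere in $\R^d$ can be $k$-balls, for $k\ge2$? This is the second question of \cite{DKMR}, and we do not resolve it.
\end{enumerate}

\subsection{Difficulties of Generalization}

The hypothesis $d\ge2k+2$ and the general position of the directions are used only in Lemma~\ref{lem:transfer}. In smaller dimensions that projection can create new crossings in a shadow, and these can change its homotopy type. This is the obstacle in the first two questions.

The third question is of a different kind. Our gluings make the shadows branch, so they control homotopy type but not homeomorphism type. Some loss of this sort cannot be avoided. By \cite{DKMR}, Theorem~\ref{thm:main} becomes false if homotopy equivalence is replaced by homeomorphism, already when $X$ is a circle and $Y_1,Y_2,Y_3$ are paths.

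\end{document}
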